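\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\cN{\mathcal N}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\si{\sigma}
\def\ga{\gamma}
\def\ka{\kappa}
\def\vep{\varepsilon}
\def\hF{\widehat F}
\def\ind{\operatorname{Ind}}
\def\supp{\operatorname{Supp}}

\title{Singular quasi-attractors in the presence of homoclinic tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for a $C^1$ generic vector field in dimension four, every nontrivial Lyapunov stable chain recurrence class containing a singularity has a dominated splitting whose top bundle expands volume. Hence it has positive entropy, and no sink can be created near it. The same holds in every dimension if the five largest exponents at one singularity have non-positive sum. If the three largest do, the class is a homoclinic class. Homoclinic tangencies are allowed. The proof closes a typical orbit of an ergodic measure while keeping it attached to the unstable manifold of the singularity.
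\end{abstract}

\tableofcontents

\section{Introduction}

An attractor of a uniformly hyperbolic flow is either a sink or a set on which some bundle is uniformly expanded. The geometric Lorenz attractor contains a singularity and is not hyperbolic, but it still expands area along an invariant plane field. Morales, Pacifico and Pujals \cite{MPP} proved that in dimension three this holds for every robustly transitive attractor with singularities. In dimension four, Turaev and Shilnikov \cite{TS} constructed a singular attractor with persistent homoclinic tangencies, on which three-dimensional volume is expanded along a dominated bundle. This expansion prevents the tangencies from generating sinks. It has been conjectured that a chaotic attractor without such a structure always comes with sinks \cite{GKT}. We ask whether a singular attractor without it can persist at all.

To be precise, let $X$ be a $C^1$ vector field on a closed Riemannian manifold $M$ of dimension $d\ge3$, with flow $\phi_t$ and tangent flow $\Phi_t$. At a regular point $z$ put $\cN_z=X(z)^\perp$. The \emph{linear Poincar\'e flow} $\psi_t$ is the orthogonal projection of $\Phi_t$ to $\cN$. An invariant splitting $\cN_\Lambda=E\oplus F$ with constant dimensions, over the regular points of a compact invariant set $\Lambda$, is \emph{dominated} if for some $T>0$
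\[
\|\psi_t|_{E(z)}\|\,\|\psi_{-t}|_{F(\phi_t z)}\|\le 1/2\qquad\text{for all regular }z\in\Lambda\text{ and }t\ge T .
\]

For $C^1$ generic systems the role of attractors is played by the \emph{Lyapunov stable} chain recurrence classes, those with arbitrarily small forward invariant neighborhoods \cite{BC}. They are also called quasi-attractors. A class is \emph{nontrivial} if it is not a single critical element (singularity or periodic orbit). Generically, a class containing a periodic orbit is a homoclinic class.

Gan, Yang and Zheng \cite{GYZ} proved that, for generic vector fields \emph{away from homoclinic tangencies}, every nontrivial Lyapunov stable class is a homoclinic class. To our knowledge, the other structure theorems for singular classes also need a global hypothesis: domination or absence of tangencies in dimension three \cite{GY,CY}, sectional hyperbolicity \cite{PYY,RV}, or robust transitivity \cite{MPP,WY}.

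Near tangencies the situation is much worse. Suspending the examples of Bonatti and D\'{\i}az \cite{BD}, one finds locally generic flows in dimension four with Lyapunov stable classes that have zero entropy, contain no periodic orbit, and are accumulated by sinks. Our main theorem says that a singularity in the class rules out zero entropy and nearby sinks.

For a singularity $\si$, let $\chi_1\ge\dots\ge\chi_d$ be the real parts of the eigenvalues of $DX(\si)$, and put
\[
S_m(\si)=\chi_1+\dots+\chi_m .
\]

\begin{ThmA}[Main Theorem]
Let $X$ be a $C^1$ generic vector field and $C$ a nontrivial Lyapunov stable chain recurrence class containing a singularity $\si$. Assume that $d\le4$, or that $d\ge5$ and $S_5(\si)\le0$. Then there is a dominated splitting $\cN_C=E\oplus F$ with $E\neq0$ and $1\le\dim F\le3$. The bundle $\hF=F\oplus\langle X\rangle$ extends continuously to the singularities, and there are $c,\lambda>0$ such that
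\[
|\det(\Phi_t|_{\hF(z)})|\ge c\,e^{\lambda t}\qquad\text{for all }z\in C\text{ and }t\ge0 .
\]
\end{ThmA}

In dimension four the theorem is unconditional. In higher dimensions its hypothesis concerns only the eigenvalues at one point.

\begin{Corollary}\label{cor:main}
Under the assumptions of Theorem A, the class $C$ has positive topological entropy. Moreover, $C$ has a neighborhood in which no vector field $C^1$ close to $X$ has a sink.
\end{Corollary}

It is known from Bonatti, D\'{\i}az and Pujals \cite{BDP} that lack of volume expansion produces sinks near a class. This does not contradict Lyapunov stability, as \cite{BD} shows. The difficulty is to produce a sink that \emph{attracts a point of the class}. The closest result we know is due to Potrie \cite{Po}, who obtained a dominated splitting on a generic Lyapunov stable homoclinic class of a diffeomorphism, assuming that it contains a dissipative periodic orbit. Here no periodic orbit is given, and we must work with singularities and with non-hyperbolic invariant measures.

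\section{More results and discussions}

Among the dominated splittings $\cN_\Lambda=E\oplus F$ with $F\ne0$, where $E=0$ is allowed, there is a unique one with $\dim F$ minimal. We call this $F$ the \emph{top bundle} of $\Lambda$. The next theorem has no restriction on the dimension or on the eigenvalues.

\begin{ThmB}
Let $X$ be $C^1$ generic and $C$ a nontrivial Lyapunov stable chain recurrence class containing a singularity. Let $F$ be its top bundle and $k=\dim F$. Then:
\begin{enumerate}
\item $\hF=F\oplus\langle X\rangle$ extends continuously to the singularities;
\item every singularity $\rho\in C$ satisfies $\dim W^u(\rho)\le k$ and $S_{k+1}(\rho)>0$;
\item either $C$ is a homoclinic class, or $\Phi_t$ has a dominated splitting $T_CM=E^{ss}\oplus\hF$ with $E^{ss}$ uniformly contracted.
\end{enumerate}
\end{ThmB}

The sequence $S_m$ is concave and $S_0=0$. So $S_m(\si)\le0$ at a single singularity forces $k\le m-2$. In particular, one dissipative singularity forces a nontrivial dominated splitting on the whole class.

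For singular classes, the global hypothesis in the main theorem of \cite{GYZ} can now be replaced by a local one.

\begin{ThmC}
Let $X$ and $C$ be as in Theorem B. If $S_3(\si)\le0$ for one singularity $\si\in C$, then $C$ is a homoclinic class. If $\Phi_t$ uniformly contracts three-dimensional volumes over $C$, then $C$ is a transitive sectional hyperbolic attractor.
\end{ThmC}

We do not prove volume expansion when $k\ge4$, nor that $C$ contains a periodic orbit when $k\ge2$. In dimension four, Theorems A and B and the proof of Theorem C leave one possibility for a class without periodic orbits: the splitting of \cite{TS}, with $\dim E^{ss}=1$ and three-dimensional volume expanded.

Here are the key ingredients.
\begin{itemize}
\item Pseudo-orbits whose jumps are proportional to the distance from a periodic orbit can be realized without disturbing that orbit. We use Hayashi's shortcut argument \cite{Ha,BC}. We also prove a form of Pugh's algebraic lemma \cite{PR} by a variational argument modelled on John's ellipsoid theorem.
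\item Along a dense orbit, any direction can be steered to any direction of the top bundle. The use of lack of domination in this way goes back to Ma\~n\'e. It turns a critical element that does not expand volume on $\hF$ into a sink attracting part of $W^u(\si)$.
\item As in \cite{GYZ}, we study measures of smooth vector fields $C^1$ close to $X$. We select returns whose closed orbits are separated, at the scale of the closing gap, up to a slowly decaying factor. An orbit disturbed by the closing perturbation can then be led to the new periodic orbit.
\end{itemize}

Section \ref{s:pre} collects known results and Section \ref{s:chains} proves the perturbation tools. Section \ref{s:crit} proves Theorem B. Section \ref{s:red} reduces the other results to the main proposition, which is proved in Sections \ref{s:meas} and \ref{s:proof}.

\section{Preliminaries on $C^1$ flows}\label{s:pre}

The index $\ind$ of a singularity is its stable dimension. The index of a periodic orbit $\ga$ is $\dim W^s(\ga)-1$, and $\delta_\ga$ is its invariant probability. All vector fields lie in a fixed $C^1$ bounded set.

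\subsection{Rescaling and matching of splittings}

Put $\psi^*_t=\psi_t/\|\Phi_t|_{\langle X\rangle}\|$. After rescaling by $|X|$, the holonomies between normal disks are defined on disks of uniform size and are uniformly approximated by $\psi_t^*$. So the usual estimates on cone fields and invariant manifolds hold at scales proportional to $|X|$, uniformly for nearby vector fields; see \cite[Section 2]{GY} and \cite[Section 3]{GYZ}.

An ergodic measure is \emph{regular} if it is not carried by a singularity. For such a measure $\psi_t$ and $\psi_t^*$ have the same exponents, called \emph{normal exponents}. The measure is \emph{hyperbolic} if none of them is zero, and its index is the number of negative ones.

Let $B(\Lambda)$ be the closure of the set of lines $\langle X(z)\rangle$, for $z\in\Lambda$ regular. The flows $\psi_t,\psi^*_t$ and their dominated splittings extend to $B(\Lambda)$ \cite{LGW}.

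\begin{Lemma}[{\cite{LGW}, \cite[Lemma 3.9]{GYZ}}]\label{l:match}
Let $\Lambda$ be a nontrivial chain transitive set with a nontrivial dominated splitting $\cN_\Lambda=E\oplus F$, and $\rho\in\Lambda$ a hyperbolic singularity.
\begin{itemize}
\item If $\dim E\ge\ind\rho$, then $\rho$ has a strong unstable space $E^{uu}$ of dimension $\dim F$. Every line of $B(\Lambda)$ contained in $E^s\oplus E^{uu}$ lies in $E^s$ or in $E^{uu}$.
\item If $\dim E<\ind\rho$, then $\rho$ has a strong stable space $E^{ss}$ of dimension $\dim E$. Every line of $B(\Lambda)$ contained in $E^{ss}\oplus E^u$ lies in $E^{ss}$ or in $E^u$.
\end{itemize}
\end{Lemma}

\begin{Lemma}[{\cite[Lemma 4.4]{LGW}, \cite{CDYZ}}]\label{l:robust}
Assume moreover that every singularity $\rho\in\Lambda$ is hyperbolic, and that the strong manifold given by Lemma \ref{l:match} meets $\Lambda$ only at $\rho$. Consider orbits of nearby vector fields, or orbit arcs ending away from the singularities, that stay close to $\Lambda$. Near $\rho$, their flow directions are close to the invariant complement of the strong space. The dominated splitting and its cone fields extend to them.
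\end{Lemma}

\subsection{Perturbation lemmas}

Let $\Sigma$ be a small normal disk at a regular point $p$, identified with a ball in $\cN_p$. The \emph{$N$-tube} with base $\Sigma$ is swept out by the orbit arcs from $\Sigma$ to the normal disk at $\phi_N(p)$. We always require it to be embedded, and write $|v|_t=|\psi_tv|$ for $v\in\cN_p$. We use the following known facts.

\medskip\noindent\textbf{(P1) Elementary perturbations} \cite{PR,WX,We}. For $\vep>0$ there is $\vep_0\in(0,1)$ such that every $N$-tube with small enough base has the following property, which also holds for nearby vector fields. Let $0\le t<N$ be an integer, let $D\subset\Sigma$ be a $|\cdot|_t$-ball with center $w$ and radius $r$, and let $|w'-w|_t\le\vep_0r$. Then an $\vep$-perturbation, supported over $D$ between the levels $t$ and $t+1$, leads the orbit of $w$ to that of $w'$. We call such tubes \emph{thin}.

\medskip\noindent\textbf{(P2) Periodic cocycles} \cite{BGV}. For $\vep>0$ there is $\ka_0>0$ with the following property (Franks' lemma). Given disjoint unit-time arcs of a periodic orbit, one can compose $\psi_1$ on each arc with any linear map $\ka_0$-close to the identity. This is done by an $\vep$-perturbation that keeps the orbit and is supported arbitrarily near the arcs.

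Also, given $\ka_0$, a dimension, and a bound on matrices and their inverses, there is $n_0$ with the following property. A periodic sequence of matrices of period at least $n_0$ either has a nontrivial splitting dominated in $n_0$ steps, or has a $\ka_0$-perturbation whose eigenvalues at the period all have the same modulus.

\medskip\noindent\textbf{(P3) Uniform connecting lemma} \cite{Ha,WX,We}. Let $z$ be neither singular nor periodic for $Y$, and $\cV$ a neighborhood of $Y$. There are $T>0$ and a neighborhood $\cV'$ of $Y$ such that every neighborhood $W$ of $z$ contains a neighborhood $W'$ with the following property. Suppose $Z\in\cV'$, $p,q\notin\phi^Z_{[0,T]}(W)$, and both the forward orbit of $p$ and the backward orbit of $q$ meet $W'$. Then $q$ is on the forward orbit of $p$ for some field in $\cV$ equal to $Z$ outside $\phi^Z_{[0,T]}(W)$.

\medskip\noindent\textbf{(P4) Connecting lemma for pseudo-orbits} (\cite{BC}; see \cite[Section 3]{GY} for flows). If $Y$ is Kupka--Smale and $q$ is chain attainable from $p$, then fields arbitrarily close to $Y$ have orbits going from any given neighborhood of $p$ to any given neighborhood of $q$.

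\subsection{Generic results}

From now on $X$ is generic, and $C=C(\si)$ is nontrivial and Lyapunov stable. Write $C_Y$ for the class of the continuation of $\si$. By \cite[Lemmas 3.12 and 3.13]{GYZ} and Baire's theorem, there is a neighborhood $\cU$ of $X$ with the following properties.
\begin{itemize}
\item[(G1)] $X$ is Kupka--Smale. At a singularity no two exponents have sum zero, and two exponents coincide only for a pair of non-real conjugate eigenvalues.
\item[(G2)] For $Y\in\cU$, the class $C_Y$ is nontrivial and contains the continuations of the singularities of $C$. If $Y$ is Kupka--Smale, $C_Y$ is an intersection of trapping neighborhoods.
\item[(G3)] Let $Y\in\cU$ be generic, for instance $Y=X$. Let $W$ be the unstable manifold, or a strong unstable manifold, of a singularity in $C_Y$. Then $\omega(z)=C_Y$ for generic $z\in W$. If $\dim W=1$, this holds on both separatrices.
\item[(G4)] If $E^{uu}$ is a strong unstable space of a singularity in $C$, some line of $B(C)$ lies in $E^s\oplus E^{uu}$ but in neither summand.
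\item[(G5)] $X$ is a continuity point of two lower semicontinuous maps: $Y\mapsto B(W^u(\si_Y))$, and the closure of the set of pairs $(\ga,\delta_\ga)$ with $\ga$ a hyperbolic periodic orbit of $Y$.
\end{itemize}
Meeting the basin of a hyperbolic sink is an open condition. So (G2) gives the fact that all our constructions will contradict:
\begin{equation}\label{e:nosink}
\text{for no $Y\in\cU$ does $W^u(\si_Y)$ meet the basin of a hyperbolic sink.}
\end{equation}

\section{Chains relative to a periodic orbit}\label{s:chains}

\subsection{An algebraic lemma}

\begin{Lemma}\label{l:john}
Let $|\cdot|_t$, $t\in I$, be finitely many Euclidean norms on a nonzero space of dimension at most $d$. There are a Euclidean norm $\|\cdot\|$ and operators $J_t$, symmetric and nonnegative for this norm, such that
\[
\sum_tJ_t=\mathrm{Id},\qquad |J_tv|_t\le\frac{d}{\#I}\,a_t\|v\|,\qquad\text{where }a_t=\min_{\|w\|=1}|w|_t .
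\]
\end{Lemma}

\begin{proof}
Let $n$ be the dimension. Maximize $\prod a_t$ over Euclidean norms whose unit ball has volume one. A maximum exists, because the product tends to zero when the norm degenerates. At the maximum write $|v|_t^2=\langle Q_tv,v\rangle$, and let $V_t$ be the eigenspace of the smallest eigenvalue $a_t^2$. Let $\mathcal C_t$ be the compact convex set of nonnegative symmetric operators of trace one with range in $V_t$.

Suppose $(\#I/n)\mathrm{Id}\notin\sum\mathcal C_t$. By separation there is a traceless symmetric $S$ with $\sum_t m_t>0$, where $m_t$ is the minimum of $\langle Sv,v\rangle$ on unit vectors of $V_t$. Replace the unit ball by its image under $e^{sS}$. Then $a_t^2$ becomes the smallest eigenvalue of $e^{sS}Q_te^{sS}$, so $\log a_t$ has right derivative $m_t$ at $s=0$. This contradicts maximality.

Hence $\mathrm{Id}=\sum J_t$ with $J_t\in(n/\#I)\mathcal C_t$, and $|J_tv|_t=a_t\|J_tv\|$ gives the bound.
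\end{proof}

\subsection{A connecting lemma}

Let $\Sigma_i$ be the bases of finitely many disjoint thin $N$-tubes, and let $\ga$ be a periodic orbit. A \emph{$\ka$-chain} is a finite sequence of orbit arcs in which each arc but the last ends at a point $z$ of some $\Sigma_i$, and the next one starts at a point $z'\in\Sigma_i$ with
\[
|z'-z|\le\ka\,\operatorname{dist}\bigl(z,(\ga\cap\Sigma_i)\cup\partial\Sigma_i\bigr).
\]

\begin{Lemma}\label{l:connect}
For $\vep>0$ there are $N$ and $\ka\in(0,1/100)$ with the following property. Let $\si$ and $\ga$ be a hyperbolic singularity and a hyperbolic periodic orbit of $Z$. If a $\ka$-chain goes from $W^u(\si)$ to $W^s(\ga)$, then $W^u(\si)\cap W^s(\ga)\ne\emptyset$ for an $\vep$-perturbation of $Z$ that equals $Z$ near $\si$ and $\ga$.
\end{Lemma}

\begin{proof}
Let $k_0$ bound the cardinality of a $1/200$-separated subset of a Euclidean ball of radius $1/10$ in $\RR^{d-1}$. Choose $N$ with $(3/\vep_0)^{2k_0}d/(\vep_0N)<1/100$. In each tube apply Lemma \ref{l:john} to $|\cdot|_0,\dots,|\cdot|_{N-1}$. These norms are within a uniform factor $c=c(N)$ of each other, so
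\[
a_0\|v\|\le|v|_0\le c\sum_t|J_tv|_t\le c^2d\,a_0\|v\| .
\]
Put $\ka=1/(200c^2d)$.

Extend the chain backward until its remaining backward orbit misses the tubes. Extend it forward to a point $p_+$ outside the tubes. In each base, let $\ell(w)$ be the $\|\cdot\|$-distance from $w$ to the union of the boundary, of $\ga$, and of the forward orbit of $p_+$. Each passage of the chain through a tube is a pair $(p_i,q_i)$ of points of the base, possibly equal. If $p_+$ is far enough along the orbit, then $\|p_i-q_i\|\le\ell_i/100$, where $\ell_i=\ell(p_i)$. Passages with $\ell_i=0$ will not meet the perturbation, and we ignore them.

\emph{First shortcuts.} Starting with the first passage $i$, take the last passage $j\ge i$ in the same tube with $\|p_i-p_j\|\le\ell_i/100$. Replace the passages from $i$ to $j$ by $(p_i,q_j)$, and continue with the next passage. At the end $\|p_i-q_i\|\le\ell_i/40$, and $\|p_i-p_j\|>\ell_i/100$ for $i<j$ in the same tube.

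Spread each jump over the tube by setting $w_i^t=p_i+\sum_{s<t}J_s(q_i-p_i)$. Then $\|w_i^t-p_i\|\le\ell_i/40$. To the jump from $w_i^t$ to $w_i^{t+1}$, even if it is trivial, attach the $|\cdot|_t$-ball with center $w_i^t$ and radius $d\,a_t\ell_i/(\vep_0N)$. The jump is at most $\vep_0$ times this radius.

\emph{Second shortcuts.} Suppose two balls at the same level of the same tube meet, and let $r$ be the larger radius. Jump from the start of the earlier jump to the end of the later one, and delete everything in between. The new jump has size at most $3r$. Attach to it the ball of radius $3r/\vep_0$ about its starting point. This ball contains both old balls, and we say that it absorbs them. Repeat until the balls at each level are disjoint.

No ball absorbs more than $k_0$ original balls. Indeed, consider a ball that has absorbed at most $2k_0$ of them, and let $\ell_*=\ell(p_*)$ be the largest $\ell_i$ involved. Its $\|\cdot\|$-radius is at most $\ell_*/100$ by the choice of $N$. So all the $p_i$ involved lie within $\ell_*/10$ of $p_*$. Thus $\ell_i\ge0.9\,\ell_*$, these points are $\ell_*/200$-separated, and there are at most $k_0$ of them. The assertion follows by induction. The same estimate shows that $\ell>0$ on every ball.

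Now apply (P1) in each ball. The supports are disjoint and the chain becomes an orbit.
\end{proof}

\subsection{Steering directions}

\begin{Lemma}\label{l:steer}
Let $z\in\omega(z)$ be regular and let $F'$ be the top bundle of $\omega(z)$. For $L,\alpha>0$ there is $q$ with the following property. For any lines $\ell_0\subset\cN_z$ and $\ell_q\subset F'(\phi_{qL}z)$, there are lines $\ell_1,\dots,\ell_{q-1}$ such that $\angle(\psi_L\ell_{i-1},\ell_i)<\alpha$ for $1\le i\le q$.
\end{Lemma}

\begin{proof}
By domination, any line can be brought into $F'$ in a bounded number of steps. From then on, let $R_i\subset\mathbb PF'(\phi_{iL}z)$ be the set of lines that can be reached inside $F'$. Thus $R_{i+1}$ is the $\alpha$-neighborhood of $\psi_LR_i$. Suppose that no $R_i$ is the whole projective space. Then there is a small $\alpha'>0$ such that, for each $i$, some line is at distance at least $2\alpha'$ from $R_i$.

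Write $\psi_L|_{F'}$ as matrices $A_i$ in orthonormal frames. Let $\Omega$ be the set of two-sided limits of the forward shifts of the sequence $(A_i,\overline{R_i})$. The shift on $\Omega$ is chain transitive. For small $\alpha'$, the $\alpha'$-neighborhoods of the limit sets $R_0$ form a trapping region of the projective cocycle over $\Omega$, with nonempty proper fibers. By Selgrade's theorem \cite{Se,SZ}, its attractor and the dual repeller are the projectivizations of two nonzero complementary subbundles. They form a dominated splitting.

Every regular orbit of $\omega(z)$ contains a limit of points $\phi_{iL}z$, so its cocycle occurs in $\Omega$. Thus $F'$ has a nontrivial dominated splitting, contrary to its definition. So every target is reached at some step $q$, and at all later steps. The set of $\ell_0$ for which a given $q$ works is open, and compactness gives a uniform $q$.
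\end{proof}

\section{Critical elements and the top bundle}\label{s:crit}

Let $\cN_C=E\oplus F$, where $F$ is the top bundle and $k=\dim F$.

\subsection{The top bundle near singularities}

\begin{Lemma}\label{l:sing}
Every singularity $\rho\in C$ satisfies $\dim W^u(\rho)\le k$. If $E\ne0$, it has a strong stable space of dimension $\dim E$, and $W^{ss}(\rho)\cap C=\{\rho\}$.
\end{Lemma}

\begin{proof}
We may assume $E\neq0$. By (G4), only the second case of Lemma \ref{l:match} can occur. It remains to prove the last assertion, for which we argue as in \cite[Section 4.1]{GYZ}.

Suppose that $W^{ss}(\rho)$ contains a regular point of $C$. By (G3) and (P3), a small perturbation makes $W^u(\si)$ meet $W^{ss}(\rho)$. Make the field linear near $\rho$ by another small perturbation, and restore the connection by a small push. Then displace the connecting orbit slightly in the direction of $E^u(\rho)$. It now passes near $\rho$ inside $E^{ss}\oplus E^u$, and at some point the two components of its velocity have equal length. By (G5), $B(C)$ contains a line with this property. This contradicts Lemma \ref{l:match}.
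\end{proof}

Fix a small trapping neighborhood $V$ of $C$ and shrink $\cU$. By Lemma \ref{l:robust}, the splitting extends to the maximal invariant set $\Lambda_Y$ in $\overline V$ of every $Y\in\cU$. The bundle $\hF=F\oplus\langle Y\rangle$ extends to each singularity as the space of its $k+1$ largest exponents, and is continuous in the point and in $Y$. This proves item 1 of Theorem B.

Put $j_Y=\log|\det\Phi^Y_1|_{\hF}|$, and extend $j_X$ to a continuous function $j$ on $M$. Then $\sup_{\Lambda_Y}|j_Y-j|\to0$ as $Y\to X$. At a singularity, $j_Y=S_{k+1}$. For a regular ergodic measure, $\int j_Y$ is the sum of the $k$ largest normal exponents.

\subsection{Creating an attainable sink}

Fix $x\in W^u_{loc}(\si)$ with $\omega(x)=C$, and $\vep>0$ such that $\cU$ contains the $3\vep$-ball about $X$. Take $N,\ka$ from Lemma \ref{l:connect} and put $L=N+2$.

\begin{Lemma}\label{l:sink}
There are $\eta_0>0$ and open neighborhoods $\cU_1$ of $X$ and $O$ of $x$ such that no $Z\in\cU_1$ has all of the following:
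\begin{itemize}
\item a periodic orbit $\ga$ meeting $O$, with $\int j\,d\delta_\ga<2\eta_0$;
\item disjoint thin $N$-tubes whose bases are each crossed once by $\ga$, at times at least $L-1/2$ apart;
\item $\ka/2$-chains starting in $W^u(\si_Z)$ and ending arbitrarily close to $\ga$.
\end{itemize}
\end{Lemma}

\begin{proof}
Add very thin tubes along $\ga$, so that the times between consecutive bases lie in $[L-1/2,2L]$. We use Franks' lemma on the unit arcs preceding the bases. Choose its size less than $\vep$, and so small that the holonomy across each arc changes by at most $\ka/10$ times the distance to $\ga$.

Given $n_0$, if $\cU_1$ and $O$ are small, the period of $\ga$ is large and $F|_\ga$ has no splitting dominated in $n_0$ steps. Otherwise a limit would give a dominated splitting of $F$ along the orbit of $x$, hence over $C$. So (P2) lets us make all eigenvalues on $F$ equal in modulus, without changing the cocycle on $E$. Small homotheties of $F$ restore the determinant.

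We may assume that $|j_Z-j|<\eta_0$ on $\Lambda_Z$ for $Z\in\cU_1$. Then all exponents on $F$ are now below $3\eta_0$, and so are those on $E$, by domination. For small $\eta_0$, further small homotheties make $\ga$ a sink.

Take the support of this perturbation very thin. Its effect can be cancelled by a jump at the next base, so the given chains are $\ka$-chains for the new field. One of them ends in the basin of $\ga$. Lemma \ref{l:connect} now contradicts \eqref{e:nosink}.
\end{proof}

Apply Lemma \ref{l:steer} to $x$, $L$ and $\ka/10$, and obtain $q_0$. Shrink $\cU_1$ and $O$ so that its conclusion holds, with angle $\ka/5$ and targets in $F$, for all $Z\in\cU_1$ and all initial points in $O\cap\Lambda_Z$. We also require that $W^u_{loc}(\si_Z)$ meets $O$ for $Z\in\cU_1$.

Let $Z\in\cU_1$ and $x_0\in W^u_{loc}(\si_Z)\cap O$. Let $q>q_0$, and take disjoint thin tubes with bases $\Sigma_i$ at $x_i=\phi^Z_{iL}(x_0)$, $0\le i\le q$.

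\begin{Lemma}\label{l:merge}
There is no sequence $Z_n\to Z$, equal to $Z$ near $\phi^Z_{[0,qL]}(x_0)$ and on these tubes, with the following properties.
\begin{enumerate}
\item $Z_n$ has a periodic orbit $\ga_n$ that crosses each tube once, meets $\Sigma_0$ at $p_n\to x_0$, and satisfies $\int j\,d\delta_{\ga_n}<2\eta_0$.
\item There are points $p_n'\in\Sigma_0\cap W^u(\si_{Z_n})$ with $r_n=|p_n'-p_n|\to0$.
\item For every $A>0$ and all large $n$, there is a curve in $\Sigma_q$ of radius $Ar_n$, centered on $\ga_n$, on which the holonomy along $\ga_n$ to $\Sigma_0$ is defined and has Lipschitz constant tending to zero. Its tangent lines converge uniformly to a line within angle $\ka/10$ of $F(x_q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take a point of $\Sigma_0$ at distance $r\le r_n$ from $p_n$. Up to relative errors $o(1)$, its offset from $\ga_n$ is transported between the bases by $\psi_L^Z$. By the choice of $q_0$, jumps of relative size at most $\ka/2$ steer it, at $\Sigma_{q_0}$, to the preimage of a line of $F(x_q)$ close to the limit line in item 3. A last jump, at $\Sigma_q$, puts the point on the curve.

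Its offset is then at most $Ar$, with $A$ independent of $n$. For large $n$ it returns to $\Sigma_0$ at distance at most $r/2$ from $p_n$. Starting at $p_n'$ and repeating, we contradict Lemma \ref{l:sink}.
\end{proof}

\subsection{Periodic orbits}

\begin{Proposition}\label{p:per}
No $Z\in\cU_1$ has a hyperbolic periodic orbit $\ga$ with
\[
\ind\ga>\dim E,\qquad\int j\,d\delta_\ga<2\eta_0,\qquad W^u(\si_Z)\cap W^s(\ga)\ne\emptyset .
\]
\end{Proposition}

\begin{proof}
Suppose that such an orbit exists. By \eqref{e:nosink} it is a saddle. We first create a cycle by two arbitrarily small perturbations.

Take generic fields tending to $Z$. By (G3), each has a point of $W^u_{loc}(\si)\cap O$ whose forward orbit accumulates on all of its $W^u(\si)$. These orbits come arbitrarily close to a given point of $W^u(\si_Z)\cap W^s_{loc}(\ga)$. By (P3), we may therefore assume that $Z$ has an orbit $\Gamma_1$ from $\si$ to $\ga$ through a point $x_0\in W^u_{loc}(\si)\cap O$.

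Next take balls $O_n$ shrinking to $x_0$, and generic fields $Y_n$ tending to $Z$ very fast. Choose a point of $W^u_{loc}(\si_{Y_n})$ very near $x_0$ with dense orbit in $C_{Y_n}$. This orbit follows $\Gamma_1$, leaves a fixed neighborhood of $\ga$ at a point $b_n$, and later returns to $O_n$. Just before its first return it enters a fixed neighborhood of $\si$, at a point $a_n$. We may assume that $b_n\to b\in W^u(\ga)\setminus\ga$ and $a_n\to a\in W^s(\si)\setminus\{\si\}$.

A small push inside $O_n$ restores the connection $\Gamma_1$ and keeps the arc from $b_n$ to $a_n$. Unless $a$ and $b$ already lie on one orbit of $Z$, apply (P3) at $b$ and at $a$, in tubes disjoint from $\overline{\Gamma_1}$. So we may assume that $Z$ also has an orbit $\Gamma_2$ from $\ga$ to $\si$. Let $b$ now denote a point of $\Gamma_2\cap W^u_{loc}(\ga)$.

Put $q=q_0+1$ and $x_-=\phi_{-1}(x_0)$. By the inclination lemma at $\si$, an arbitrarily small push on $\Gamma_2$ makes the orbit of $b$ pass arbitrarily close to $x_-$. Fix such a push. In a cross-section at $b$, take a small disk of dimension $\ind\ga$ transverse to $W^u(\ga)$. Pull it back $m$ times around $\ga$, and then along $\Gamma_1$. By the inclination lemma we obtain disks $D_m\subset\Sigma_q$ converging in $C^1$ to a neighborhood of $x_q$ in $W^s(\ga)\cap\Sigma_q$. The holonomy from $D_m$ to the section at $x_-$ has Lipschitz constant tending to zero.

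Choose a point of $D_m$ tending to $x_q$, and close its orbit by a small push between $x_-$ and $x_0$. The same push sends $x_-$ to a point of $\Sigma_0\cap W^u(\si)$ near $x_0$. As $m\to\infty$, the measure of the closed orbit tends to $\delta_\ga$. Since $\ind\ga>\dim E$, the space $T_{x_q}W^s(\ga)$ contains a line of $F(x_q)$. Take curves in $D_m$ converging to a curve tangent to that line.

Let the first push tend to zero, and let $m$ grow fast enough. We obtain a sequence forbidden by Lemma \ref{l:merge}.
\end{proof}

\subsection{Singularities}

\begin{Proposition}\label{p:sing}
Every singularity of $C$ satisfies $S_{k+1}>0$.
\end{Proposition}

\begin{proof}
We may take the singularity to be $\si$. Suppose that $S_{k+1}(\si)\le0$, and put $u=\dim W^u(\si)\le k$. By (P3) and a further small perturbation, some $Z$ arbitrarily close to $X$ is linear near $\si$, with matrix $A$, and has a homoclinic loop through a point $x_0\in W^u_{loc}(\si)\cap O$.

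Use linear coordinates $E^s\oplus E^u$. Take $q$ large, so that $x_q=(a,0)$, and let $(0,b)$ be a point far back on the orbit of $x_0$. For large $T$, the point $c(T)=(a,e^{-TA}b)$ flows in time $T$ to $(e^{TA}a,b)$. Close this orbit by a small push just before $x_0$. The measure of the closed orbit tends to $\delta_\si$. Items 1 and 2 of Lemma \ref{l:merge} hold, with $r_T=O(|e^{TA}a|)$. We find curves as in item 3, projecting them to $\Sigma_q$ along the flow.

\emph{Case $k>u$.} Then $\dim(\hF(x_q)\cap E^s)\ge k+1-u\ge2$. Choose $v$ in this intersection, not parallel to $Z(x_q)$. The segment through $c(T)$ with direction $v$ is exponentially contracted by the time-$T$ map, as required.

\emph{Case $k=u$.} Now $\chi_1+\dots+\chi_{u+1}\le0$. Together with (G1), this gives $\chi_{u+1}<-\chi_1$, for $X$ and hence for $Z$. The curve $T'\mapsto c(T')$, $|T'-T|\le1$, has speed at least $e^{-(\chi_1+o(1))T}$. Its image $T'\mapsto(e^{T'A}a,b)$ has speed at most $e^{(\chi_{u+1}+o(1))T}$, and the same bound holds for $r_T$. So the holonomy contracts the curve, and an arc of radius $O(r_T)$ corresponds to $|T'-T|\to0$. Along a subsequence its tangent lines converge to a line of $E^u$. Since $E^u\subset\hF(\si)$ and $\hF$ is continuous, this line projects within angle $\ka/10$ of $F(x_q)$ when $q$ is large.

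Both cases contradict Lemma \ref{l:merge}.
\end{proof}

\subsection{Proof of Theorem B}

\begin{Lemma}\label{l:ph}
If the exponents on $E$ are negative for every regular ergodic measure on $C$, then there is a dominated splitting $T_CM=E^{ss}\oplus\hF$ with $E^{ss}$ uniformly contracted.
\end{Lemma}

\begin{proof}
For every ergodic measure, the exponents on $TM/\hF$ are negative and smaller than all those on $\hF$. At singularities this follows from Lemma \ref{l:sing}. By subadditivity and compactness, these inequalities hold uniformly. The graph transform then gives an invariant complement of $\hF$.
\end{proof}

Only item 3 of Theorem B remains. We follow the argument of \cite[Lemma 5.5]{GYZ}, and may assume $E\ne0$. Closing homoclinic loops through $x$ and using (G5), we find periodic orbits $\ga_n$ of $X$ with $\ga_n\to C$ and $\delta_{\ga_n}\to\delta_\si$.

Choose $T$ such that $a=\log\|\psi_T^*|_E\|$ is at most $-1$ near the singularities, and $\psi_T^*$ multiplies lengths in $F$ by at least $e^{a+1}$. For large $n$, the average of $a$ on each $\phi_T$-orbit in $\ga_n$ is at most $-3/4$. Call $z\in\ga_n$ \emph{contracting} if $\sum_{i=0}^{m-1}a(\phi_{iT}z)\le-m/2$ for all $m\ge1$. Such points occur infinitely often in both directions along each $\phi_T$-orbit.

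If the gaps between them are bounded uniformly in $n$, then $\psi^*_t$ uniformly contracts $E$ over $C$, and Lemma \ref{l:ph} applies.

Otherwise there are contracting points $z_n$ preceded by $l_n\to\infty$ points that are not contracting. Then $\sum_{i=1}^ma(\phi_{-iT}z_n)>-m/2$ for $m\le l_n$. Taking $m=1$ shows that a limit $z\in C$ of the $z_n$ is regular. The bundle $F$ is contracted by $\psi^*_{-t}$ along the backward orbit of $z$. So $z$ has an unstable disk tangent to $F$, and the $z_n$ have stable disks of uniform size tangent to $E$ \cite[Lemma 3.2]{GYZ}. Their flow saturations meet for large $n$. Lyapunov stability gives $\ga_n\subset C$, so $C$ is a homoclinic class.\qed

\section{A reduction of the main theorem}\label{s:red}

We have treated critical elements. Hyperbolic measures reduce to them by Katok's closing lemma \cite{Ka}; see \cite{LLL} for flows with singularities.

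\begin{Lemma}\label{l:katok}
A regular hyperbolic ergodic measure of a smooth vector field is a limit of measures $\delta_\ga$, where the $\ga$ are hyperbolic periodic orbits of the same index, lying in the chain recurrence class of its support.
\end{Lemma}

The last property holds because the local invariant manifolds of the shadowing periodic orbit cross those of the shadowed point of a Pesin block. The remaining measures are the subject of the next proposition.

\begin{Proposition}[The Main Proposition]\label{p:main}
For every neighborhood $\cV$ of $X$ there is a neighborhood $\cV'$ of $X$ with the following property. Let $Y\in\cV'$ be smooth and Kupka--Smale. Let $\mu$ be a regular non-hyperbolic ergodic measure on $C_Y$ with $p\le1$ positive normal exponents. If $p=1$, assume $k\ge2$. Then there are $Z\in\cV$ and a hyperbolic periodic orbit $\ga$ of $Z$, of index $d-1-p$, such that $\delta_\ga$ is arbitrarily close to $\mu$ and $W^u(\si_Z)\cap W^s(\ga)\ne\emptyset$.
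\end{Proposition}

\begin{proof}[Proof of Theorem A]
By Theorem B we have $k\le3$. Let $Y$ be a smooth Kupka--Smale field close to $X$. Suppose that an ergodic measure $\mu$ on $C_Y$ has $\int j_Y\,d\mu\le0$, so that $\int j\,d\mu<\eta_0$. By Proposition \ref{p:sing} it is regular.

If $\mu$ is hyperbolic, its index exceeds $\dim E$. Take $\ga\subset C_Y$ from Lemma \ref{l:katok}. By (P4) and (P3), a small perturbation connects $W^u(\si)$ to $W^s(\ga)$. This contradicts Proposition \ref{p:per}.

If $\mu$ is not hyperbolic, it has a zero exponent on $F$. Indeed, a zero exponent on $E$ would make all exponents on $F$ positive. There are at most three exponents on $F$, and their sum is non-positive. So at most one is positive, and in that case $k=3$. Proposition \ref{p:main}, with $\cV=\cU_1$, again contradicts Proposition \ref{p:per}.

Thus $\int j_Y>0$ for every invariant probability on $C_Y$, and $\hF$ uniformly expands volume over $C_Y$. Consider the fields for which the class of $\si$ has a dominated splitting with $\dim F=k$, satisfying the conclusions of Lemma \ref{l:sing}, with $\hF$ volume expanding. They form an open set, by Lemma \ref{l:robust} and upper semicontinuity of the class. We have shown that $X$ lies in its closure. Countably many such sets account for all singularities and all $k$, and a generic field lies on none of their boundaries. So $X$ lies in this open set.

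Finally $E\ne0$, because the flow cannot uniformly expand the volume of a trapping region.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Volume expansion persists on the maximal invariant set of a neighborhood of $C$, which excludes sinks. A nontrivial homoclinic class has positive entropy. Otherwise, Theorem B gives a dominated splitting $T_CM=E^{ss}\oplus\hF$. A quasi-attractor with such a splitting carries a $\phi_1$-invariant probability $\mu$ with entropy at least $\int j_X\,d\mu$; see \cite{CCE} and \cite[Theorem 7.8, Corollary 7.9]{GYZ}. This integral is at least $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem B, $k=1$. By the proof of Theorem A, the plane field $\hF$ expands area. If $C$ were not a homoclinic class, it would be sectional hyperbolic by Theorem B. But a generic sectional hyperbolic Lyapunov stable class is a transitive attractor and a homoclinic class \cite{PYY}.

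If three-dimensional volumes are contracted, then $TM/\hF$ is contracted, since $\hF$ expands area. Apply Lemma \ref{l:ph} and \cite{PYY}.
\end{proof}

\section{Preliminaries on invariant measures}\label{s:meas}

Let $Y$ and $\mu$ be as in Proposition \ref{p:main}. Since $Y$ is Kupka--Smale, $\mu$ is not periodic.

\subsection{Lyapunov charts for a return map}\label{s:charts}

Let $\Sigma$ be a finite union of small disjoint normal disks centered in $\supp\mu$. We identify it with a union of disjoint Euclidean balls in $\RR^{d-1}$. The first return map $P$ preserves an ergodic aperiodic probability $\nu$ induced by $\mu$, and the return time $\tau$ is integrable. The exponents of $P$ are the normal exponents multiplied by $\int\tau\,d\nu$. We take $\Sigma$ so small that the negative ones are less than $-\log30$.

By Fubini's theorem on slightly larger disks, for almost every choice of radii the logarithm of the distance from $\phi_{[0,\tau(y)]}(y)$ to $\partial\Sigma$ is integrable. We choose such radii. By Gronwall's inequality, $P$ is then smooth on a ball of radius $r(y)$ about $y$, with $C^2$ norm at most $1/r(y)$, where $\log r$ is integrable. So the usual construction of Lyapunov charts applies \cite{BP}.

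Write $E^s\oplus E^c\oplus E^u$ for the Oseledets splitting by sign, $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$. For small $\eta>0$ there are a constant $D\ge2$, measurable norms $\|\cdot\|_y$, and a function $Q\ge1$ with $e^{-\eta}\le Q(Py)/Q(y)\le e^\eta$, such that for almost every $y$:
\begin{itemize}
\item[(L1)] $|v|\le\|v\|_y\le Q(y)|v|$ and $\|v\|_y=\max(\|v^s\|_y,\|v^{cu}\|_y)$. The norm is Euclidean on $E^{cu}$.
\item[(L2)] In these norms, $DP(y)$ multiplies lengths by at most $1/20$ on $E^s$, by at most $e^\eta$ on $E^{cs}$, and by at least $e^{-\eta}$ on $E^{cu}$. Also $\|DP(y)^{-1}\|\le D$.
\item[(L3)] The ball $\|z-y\|_y\le1/Q(y)$ lies in $\Sigma$. On it $P$ is smooth, $\|DP(z)\|\le D$, and $\|DP(z)-DP(y)\|\le Q(y)\|z-y\|_y$.
\end{itemize}

\subsection{A lemma of Pliss type for closest returns}

Put $r_n(y)=\min\bigl\{1/Q(y),\ \min_{0<i\le n}\|P^iy-y\|_y\bigr\}$.

\begin{Lemma}\label{l:pliss}
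For $\theta>0$ there is $\delta_0>0$ such that, for every $n$, the set
\[
G_n=\{y: r_n(P^ty)\ge e^{-\theta t/2}r_n(y)\text{ for all }t\ge0\}
\]
has measure at least $\delta_0$.
\end{Lemma}

\begin{proof}
By (L3), $r_n\circ P\le Dr_n$. A coboundary that is bounded above is integrable with mean zero. So $g=\log r_n\circ P-\log r_n+\theta/2$ has mean $\theta/2$. The set $G_n$ is where all Birkhoff sums of $g$ are nonnegative, and the maximal ergodic theorem gives $\int_{\Sigma\setminus G_n}g\,d\nu\le0$. Hence $\theta/2\le(\log D+\theta/2)\,\nu(G_n)$.
\end{proof}

\subsection{Returns that can be closed}

Let $[\cdot]_y$ be any measurable family of norms on $\RR^{d-1}$, and put $\rho_n(y)=\min_{0<i\le n}[P^iy-y]_y$. Call $y$ \emph{$(n,\delta)$-closable} if there is $0<l\le n$ such that $R=[P^ly-y]_y$ satisfies
\begin{equation}\label{e:closable}
R\le2\rho_n(y),\qquad[P^iy-y]_y\ge(1+\delta)R\quad\text{for }0<i<l .
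\end{equation}

\begin{Lemma}\label{l:closable}
For $\alpha>0$ there is $\delta\in(0,1)$, depending only on $\alpha$ and $d$, such that for every family of norms and all large $n$, the $(n,\delta)$-closable points have measure at least $1-\alpha$.
\end{Lemma}

\begin{proof}
Let $\delta=2^{-b}$ with $b$ a large integer. Suppose that $y$ is not closable, and write $\rho=\rho_n(y)$. Every return at distance $R\le2\rho$ is preceded by one at distance less than $R+2\delta\rho$. Start at the closest return and go backward in this way. The distance must eventually exceed $2\rho$. So it visits each of the $2^{b-1}$ consecutive intervals of length $2\delta\rho$ in $[\rho,2\rho)$. Thus there are $2^{b-2}$ returns within $2\rho$ of $y$ that are pairwise $2\delta\rho$ apart. We show that few points are surrounded in this way.

Choose disjoint compact sets $V_1,\dots,V_a$ of total measure above $1-\alpha/3$, and norms $|\cdot|_i$ with $|\cdot|_i\le[\cdot]_y\le2|\cdot|_i$ for $y\in V_i$. Let $U_i$ be disjoint neighborhoods of the $V_i$. By recurrence, $\rho_n\to0$ almost everywhere. For large $n$, outside a set of measure $\alpha/3$, the ball of radius $2\rho_n(y)$ about $y\in V_i$ lies in $U_i$. Let $W$ be the set of remaining points of $\bigcup V_i$ that are not closable.

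Fix $i$ and an orbit segment $y_0,\dots,y_{2n-1}$. Let $S$ be the set of its points in $U_i$, and choose nested maximal $2^{-s}$-separated subsets $S_s\subset S$ for $|\cdot|_i$. Consider the points $y_t\in W\cap V_i$ with $t<n$ and $2^{-s}\le\rho_n(y_t)<2^{1-s}$. They are $2^{-s-1}$-separated, because the later of any two is a return of the earlier. So the balls of radius $5\cdot2^{-s}$ about them overlap at most $c=c(d)$ times. Enlarging $c$, each ball contains at most $c$ points of $S_s$. By the first paragraph it contains at least $2^{b-2}$ points of $S_{s+b+1}$. The number of these $y_t$ is therefore at most
\[
\frac{c\,(\#S_{s+b+1}-\#S_s)}{2^{b-2}-c}.
\]
Sum over $s$ and $i$, and integrate over $y_0$. This gives $\nu(W)\le2c(b+1)/(2^{b-2}-c)$, which is less than $\alpha/3$ for large $b$.
\end{proof}

\section{Proof of the main proposition}\label{s:proof}

\subsection{Idea of the proof and choice of the section}

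We close a typical orbit of $\mu$ by small jumps. An orbit of $W^u(\si)$ approaching $\supp\mu$ is disturbed when it first meets the support of this perturbation. At that moment it is much closer to one point of the closed orbit than to any other. This leaves room for a $\ka$-chain that leads it to the stable manifold of the closed orbit.

We may assume $\cV\subset\cU$. Choose a new $\vep>0$ such that $\cV$ contains the $4\vep$-ball about $X$. Take $N,\ka$ from Lemma \ref{l:connect} and put $L=N+2$.

Call \emph{marked} the separatrices of the one-dimensional unstable or strong unstable manifolds of the singularities of $C$. There are finitely many, and by (G3) each is dense in $C$. By (G1), their continuations are all the separatrices of this kind for nearby fields. If $k\ge2$, every hyperplane meets $F$. So by Lemma \ref{l:steer}, along a finite arc of each marked separatrix, any line can be steered into any hyperplane with angles below $\ka/20$. Choose $\cV'$ in the $\vep$-ball about $X$, so that this remains true with angles below $\ka/10$.

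Let $K=\supp\mu$. There are three cases.

\medskip\noindent\textbf{Case 1: $p=0$.} Take a non-periodic regular point $z_0\in K$ and put $q=0$.

\medskip\noindent\textbf{Case 2: $p=1$, and either $K$ contains a marked separatrix or its top bundle has dimension at least two.} By the above, or by Lemma \ref{l:steer} at a $\mu$-typical point, there are a non-periodic regular point $z_0\in K$ and $q\ge1$ with the following property. Any line at $z_0$ can be steered into any hyperplane at $\phi_{qL}z_0$, with angles below $\ka/10$.

\medskip\noindent\textbf{Case 3: $p=1$, the top bundle $U$ of $K$ is one-dimensional, and $K$ contains no marked separatrix.} Take $z_0$ as in Case 1 and put $q=0$.

\medskip
In each case $\Sigma$ is the union of small normal disks $\Sigma_i$ at $\phi_{iL}z_0$, $0\le i\le q$, chosen as in Section \ref{s:charts}. Their $N$-tubes are thin, and they remain disjoint when extended backward by one unit of time. In Case 2 we take $\Sigma_0$ so small that its points visit $\Sigma_1,\dots,\Sigma_q$ consecutively, and the steering works for $DP$ with angles below $\ka/5$.

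Case 3 needs more preparation, in which we use the result of Case 1. That result, Lemma \ref{l:katok} and \eqref{e:nosink} show that every regular ergodic measure on $K$ has a positive exponent. Every singularity in $K$ has $\dim E^u\ge2$, since otherwise $K$ would contain a marked separatrix. Lemma \ref{l:match} gives it a one-dimensional strong unstable manifold, which meets $K$ only at the singularity. By Lemma \ref{l:robust}, the flow directions at the singularity are dominated by $E^{uu}$. So the exponent of $\psi^*_t$ on $U$ is positive for every ergodic measure on $B(K)$, and $U$ is uniformly expanded.

Fix $x'\in W^u(\si_Y)\setminus K$; if $\si_Y\in K$, take it on a marked separatrix. Choose a small compact neighborhood $V_K$ of $K$ that misses $x'$. Its boundary may be assumed to miss the finitely many singularities and periodic orbits of period at most $2L$. Choose finitely many thin \emph{auxiliary} $N$-tubes disjoint from $K$, such that the orbit of each point of $\partial V_K$ crosses the central half of one of their bases within time one. We take $\Sigma$ so small that its extended tube lies inside $V_K$ and misses the auxiliary tubes and the backward orbit of $x'$.

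The expanding cone field around $U$ extends to orbit arcs in $V_K$ for all fields close to $Y$. It is uniformly transverse to the other bundle of the splitting, which is $E^{cs}$ almost everywhere. Iterating a curve tangent to the cones gives a constant $A_0$ with the following property.
\begin{itemize}
\item[($*$)] Let $Z$ be close to $Y$. Consider a $Z$-orbit arc in $V_K$ from the central part of an auxiliary base to a point $z\in\Sigma$. Let $\Pi$ be an affine hyperplane at small distance $r$ from $z$, parallel to $E^{cs}(y)$ for a typical $y\in\Sigma$. Moving the initial point by at most $A_0r$ makes the arc end in $\Pi$, within $A_0r$ of $z$.
\end{itemize}

\subsection{Choice of a return}

Take $\theta<\ka/1000$ small. If $h$ is a smooth compactly supported diffeomorphism of $\Sigma$ with $\|Dh-\mathrm{Id}\|\le12\theta$, then $h\circ P$ is the return map of a field obtained by perturbing $Y$ in $\phi_{[-1,0]}(\supp h)$. The perturbation has $C^1$ size $O(\theta)$. We require this to be less than $\vep$, and small enough for ($*$) in Case 3.

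Put $\eta=\theta/100$ and fix the Lyapunov charts. Take $\delta_0$ from Lemma \ref{l:pliss}, and $\delta$ from Lemma \ref{l:closable} with $\alpha=\delta_0/4$. Choose $Q_0$ such that $\Sigma_0\cap\{Q\le Q_0\}$ has measure $2\omega>0$. Call $t$ a \emph{good time} of $y$ if $P^ty$ lies in this set. We fix a small $\beta>0$, depending only on the objects chosen so far, and then a large integer $m$. The requirements on them appear below.

By the ergodic theorem, outside a set of measure $\delta_0/4$, a point $y$ has at least $\omega m$ good times in $[1,m]$ and a good time $m'\in[2m,3m]$. For such $y$ write
\[
y_t=P^ty,\qquad A_t=DP^t(y),\qquad Q_t=Q(y_t),\qquad\|\cdot\|_t=\|\cdot\|_{y_t}.
\]
Apply Lemma \ref{l:john} on $E^{cu}(y)$ to the norms $\|A_t\,\cdot\|_t$, for the good times $t\in[1,m]$. We get a norm $|\cdot|_J$, which can be chosen measurably in $y$, and operators $J_t$. Put $J_t=0$ for all other $t$. For $0\le t\le m$ let
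\[
a_t=\min\{\|A_tv\|_t: v\in E^{cu}(y),\ |v|_J=1\}.
\]
By (L2), $a_{t+1}\ge e^{-\eta}a_t$. Define
\[
[v]=[v]_y=\max\bigl(|v^{cu}|_J,\ \|A_mv^s\|_m/a_m\bigr).
\]
Since $\|A_tv^s\|_t\ge20^{m-t}\|A_mv^s\|_m$, we have
\begin{equation}\label{e:box}
\|A_tv\|_t\ge a_t[v]\qquad(0\le t\le m).
\end{equation}

For large $n$, the points $y$ as above that are $(n,\delta)$-closable and satisfy $y_m\in G_n$ have measure at least $\delta_0/2$. Fix a $\mu$-typical point $y$ with these properties for infinitely many $n$. From now on $n\to\infty$ through these values, and constants in $O(\cdot)$ and $o(\cdot)$ may depend on $y$ and $m$. The numbers in \eqref{e:closable} satisfy $R\to0$ and $l\to\infty$.

Put $v=y_l-y$ and define
\[
w_t=v-\sum_{i\le t}J_iv^{cu}\quad(t<m'),\qquad w_t=0\quad(t\ge m'),\qquad\ga_t=P^t(y+w_t).
\]
Then $\ga_0=y_l=\ga_l$ and $[w_t]\le R$. The jumps $e_t=\ga_t-P(\ga_{t-1})$ vanish outside the set $I$ consisting of $m'$ and the good times in $[1,m]$. They satisfy
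\begin{equation}\label{e:jumps}
|e_t|\le\Bigl(\frac d{\omega m}+o(1)\Bigr)a_tR\quad(t\le m),\qquad|e_{m'}|\le\bigl(20^{m-m'}+o(1)\bigr)a_mR .
\end{equation}

\subsection{Separation of the closed orbit}

Put $b_t=a_t$ for $t\le m$ and $b_t=a_me^{-\theta(t-m)/2}$ for $t\ge m$. Define
\[
s_t=\frac{\delta Rb_t}{4Q_t},\qquad\varrho_t=\frac{s_t}{10D}.
\]
Then $\varrho_{t+1}\ge e^{-\theta/2-\eta}\varrho_t$ for all $t$.

\begin{Claim}\label{c:sep}
For large $n$ and $0\le t<l$, the point $\ga_t$ is at Euclidean distance at least $s_t$ from $\partial\Sigma$ and from the other points $\ga_{t'}$, $0\le t'<l$.
\end{Claim}

\begin{proof}
The sequence $b_tQ_t$ is bounded. So for small $R$, the $\|\cdot\|_t$-ball of radius $Rb_t$ about $\ga_t$ lies in the chart of $y_t$. This deals with $\partial\Sigma$.

The sequence $s_t/R$ is independent of $n$, and decreases to zero for $t\ge m$. Choose $T\ge m'$ such that $s_{t'}\le s_t$ whenever $t<t'$ and $t'\ge T$. Pairs $t<t'<T$ stay a definite distance apart, since $y$ is not periodic. By (L1) it suffices to prove
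\[
\|y_{t'}-\ga_t\|_t\ge\delta Rb_t/4\qquad\text{for }0\le t<t'<l .
\]

Suppose $t\le m$. By \eqref{e:closable}, the point $y_{t'-t}$ is outside the open $[\cdot]$-ball of radius $\delta R$ about $y+w_t$. By \eqref{e:box}, for small $R$ the image of this ball under $P^t$ contains the $\|\cdot\|_t$-ball of radius $\delta Ra_t/2$ about $\ga_t$. As $P^t$ is injective, the inequality follows.

The same argument, using $\rho_n(y)\ge R/2$, gives $r_n(y_m)\ge a_mR/3$. Since $y_m\in G_n$, for $t>m$ we get $\|y_{t'}-y_t\|_t\ge Rb_t/3$. For $m<t<m'$ we have $w_t=v^s$, so
\[
\|\ga_t-y_t\|_t\le(20^{m-t}+o(1))a_mR\le Rb_t/12 .
\]
For $t\ge m'$ we have $\ga_t=y_t$. The inequality follows in both cases.
\end{proof}

\subsection{The perturbation}

For $t\in I$ let $B_t$ be the Euclidean ball of radius $\beta\varrho_t$ about $\ga_t$. These balls are disjoint. At good times $Q_t\le Q_0$. So by \eqref{e:jumps}, $m$ can be fixed in advance so that $|e_t|\le\theta\beta\varrho_t/10$ for all $t\in I$ and large $n$. There is then a diffeomorphism $h_0$ supported in $\bigcup B_t$, with $\|Dh_0-\mathrm{Id}\|\le\theta$, which is the translation by $e_t$ near $P(\ga_{t-1})$.

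Take also a diffeomorphism $h_1$, with $\|Dh_1-\mathrm{Id}\|\le10\theta$, fixing every $\ga_t$ with derivative $e^{-\theta}\mathrm{Id}$. If $p=1$, we compose its derivative at $\ga_0$ with a rotation of angle at most $\theta$. This rotation is chosen to send $E^u(y_l)$ to a line at angle at least $\theta/2$ from $E^{cs}(y)$. We take the support of $h_1$ so small that every orbit of $h_1h_0P$ entering it goes on to visit $B_{m'}$.

Let $Y_1$ be the field with return map $h_1h_0P$, and $\ga$ its periodic orbit through the points $\ga_t$. Since $y$ is typical, $\delta_\ga\to\mu$.

Consider the derivative at the period, based at $\ga_{m'}=y_{m'}$. It is $e^{-\theta l}DP^{l-m'}(y_{m'})$, followed by the rotation and by a map tending to $A_{m'}$. Its norm on $E^{cs}(y_{m'})$ tends to zero. If $p=1$, it sends a unit vector of $E^u(y_{m'})$ to a vector whose angle with $E^{cs}(y_{m'})$ is bounded below, and whose length tends to infinity because $\theta$ is small. Hence, for large $n$, the orbit $\ga$ is hyperbolic of index $d-1-p$. At each fixed time $t\ge m'$ its stable space tends to $E^{cs}(y_t)$.

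\begin{Claim}\label{c:step}
Let $n$ be large and $Z$ sufficiently close to $Y_1$, and keep the notation $\ga_t$ for the continuations. Suppose $0\le t<l$ and
\[
\|\xi\|_t\le\varrho_t,\qquad|\xi'-DP(y_t)\xi|\le\frac\ka4|DP(y_t)\xi| .
\]
Then one step of a $\ka$-chain of $Z$ leads from $\ga_t+\xi$ to $\ga_{t+1}+\xi'$.
\end{Claim}

\begin{proof}
First let $Z=Y_1$. By (L3),
\[
|P(\ga_t+\xi)-P(\ga_t)-DP(y_t)\xi|\le Q_t(\|\ga_t-y_t\|_t+\varrho_t)\|\xi\|_t .
\]
By (L1) and (L2), $\|\xi\|_t\le D\,Q_{t+1}|DP(y_t)\xi|$. Moreover, $Q_tQ_{t+1}(\|\ga_t-y_t\|_t+\varrho_t)=O(R)$ uniformly in $t$. Taking $h_1h_0$ into account, the offset at the next return differs from $DP(y_t)\xi$ by at most $\frac\ka{20}|DP(y_t)\xi|$.

This offset has length at most $2D\varrho_t=s_t/5$. By Claim \ref{c:sep}, $\ga_{t+1}$ is therefore the nearest point of $\ga\cup\partial\Sigma$, and the required jump is allowed. These estimates have room to spare and involve finitely many holonomy maps. So they persist for $Z$ close to $Y_1$.
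\end{proof}

\subsection{Finishing the proof}

Fix a large $n$. The point $y_{m'+1}$ belongs to $C_Y$, which contains $W^u(\si_Y)$. By (P4) and (P3), there is $Y'$ arbitrarily close to $Y$ with an orbit in $W^u(\si_{Y'})$ passing arbitrarily close to $y_{m'+1}$. In Case 3 we make this orbit start by following the backward orbit of $x'$, up to $x'$.

Put $Z=Y_1+(Y'-Y)$. The $Z$-orbit agrees with the $Y'$-orbit until it meets the flow boxes in which $Y$ was perturbed, and it does meet them. By the choice of $h_1$, it then reaches a point
\[
\ga_t+\xi,\qquad t\in I,\quad|\xi|\le3\beta\varrho_t .
\]

We next bring the offset into $E^{cs}$.
\begin{itemize}
\item In Case 1, $E^{cs}$ is the whole space.
\item In Case 2, we have $y_t\in\Sigma_0$. By Claim \ref{c:step} we steer the offset into $E^{cs}(y_{t+q})$ in $q$ steps.
\item In Case 3, consider the last visit of the orbit to $\partial V_K$, and the auxiliary base that it crosses next. By ($*$), a jump of size $O(R)$ in that base makes it arrive in $\ga_t+E^{cs}(y_t)$. The base is at a definite distance from $\ga$, so this jump is allowed in a $\ka$-chain. We add this one auxiliary tube to our family.
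\end{itemize}
In each case the offsets involved have Lyapunov norm at most a constant times $\beta\varrho_t$. The constant depends only on $Q_0$, $q$, $L$ and $A_0$. So $\beta$ can be fixed in advance to keep each of them below the corresponding $\varrho$.

Now use Claim \ref{c:step} with $\xi'=e^{-\theta}DP(y_t)\xi$ at every step up to time $l$. The offset stays in $E^{cs}$, and its Lyapunov norm is multiplied by at most $e^{-\theta+\eta}$ at each step. It therefore stays below $\varrho_t$. When it reaches $\ga_l=\ga_0$, it has been multiplied by $O(e^{-\theta l/2})$.

Continue around $\ga$ up to time $m'+q$. This takes a number of steps independent of $n$, during which we return the offset to $E^{cs}$. In Case 2 we steer again, starting at the good time $m'$. In Case 3 the bundle $E^{cs}$ is continuous, so $E^{cs}(y_l)\to E^{cs}(y)$, and a correction of relative size $o(1)$ at time $l$ suffices. For large $n$, each full turn thus at least halves the offset.

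We obtain $\ka$-chains from $W^u(\si_Z)$ to points $\ga_{m'+q}+\xi$, with $\xi\in E^{cs}(y_{m'+q})$ arbitrarily small. The stable space of $\ga$ at this point is $o(1)$-close to $E^{cs}(y_{m'+q})$. A slight change in the last jump therefore puts the endpoint in $W^s_{loc}(\ga)$.

Lemma \ref{l:connect} gives an $\vep$-perturbation of $Z$ that keeps $\ga$ and connects $W^u(\si)$ to $W^s(\ga)$. It lies within $4\vep$ of $X$, hence in $\cV$. This proves Proposition \ref{p:main}.\qed

\end{document}
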